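# No subspace correction method for total variation minimization converges linearly at a mesh-independent rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For elliptic equations and obstacle problems, domain decomposition and multigrid methods contract the error by a factor that depends at most logarithmically on the mesh size $h$. We prove that no such method exists for the standard finite difference discretization of isotropic total variation denoising. The statement is unconditional. It covers every iteration that passes essentially interface-sized data between two overlapping subdomains, whatever its local solvers, coarse spaces or acceleration. In finite precision, the contraction factor for bounded data is at least $1-h^{1/4}$ up to logarithms, and a polynomial loss persists for Hölder continuous data of every exponent below one. The main new tool is a universality theorem: a small perturbation of a fixed smooth image can encode arbitrary systems of linear inequalities, whose solutions are then read from one column of the denoised image. In particular, a high-accuracy denoising algorithm of nearly linear cost would solve dense linear programs at nearly linear cost.

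## 1. Introduction

Let $\Omega=\{1,\dots,m\}^2$ be a grid of $N=m^2$ pixels with mesh size $h=1/m$. We study the numerical minimization of the Rudin–Osher–Fatemi functional [25]
$$
\mathcal J(u):=\|u-g\|^2+\frac{2\alpha}{h}\sum_{(i,j)\in\Omega}|(\nabla u)_{ij}|. \tag{1.1}
$$
Here $g$ is the datum, $\alpha>0$ is fixed, $\nabla$ denotes forward differences, and the norms are Euclidean. Thus $h^2\mathcal J$ is the usual discretization [6, 13] of $\|u-g\|_{L^2}^2+2\alpha|Du|$ on the unit square. We write $u^*$ for the minimizer.

A subspace correction method replaces (1.1) by local and coarse problems, coupled through about $h^{-1}$ numbers per interface and iteration. The question is whether some method of this kind satisfies
$$
\|u^{(k)}-u^*\|\le \alpha h^{-a}q^k,\qquad k=0,1,2,\dots, \tag{1.2}
$$
with a fixed $a$ and with $(1-q)^{-1}$ bounded, or at least polylogarithmic in $h$. We answer it in the negative.

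**Main result** (Theorem 6.1 and Corollary 6.2). *There is a smooth image $g_0$ with the following property. Let $-1\le\beta<1$ and consider the data with $\|g-g_0\|_\infty\le\alpha h^\beta$. Two processors, which hold the left and the right two thirds of $g$, must exchange at least*
$$
c\,h^{-1}\cdot h^{-(1-\beta)/4}\,|\log h|^{-3}
$$
*bits in order to compute $u^*$ up to a certain fixed power of $h$. Hence, up to logarithms, a method that exchanges $h^{-1}$ bits per iteration can satisfy (1.2) only if $1-q\lesssim h^{(1-\beta)/4}$.*

For $\beta=0$ the data are bounded. For $0<\beta<1$ they are bounded in $C^{0,\beta}$ and converge uniformly to $g_0$. The case $\beta=-1$ corresponds, after rescaling, to bounded images with a weight that is fixed in pixel units. Corollary 6.2 also contains a version for exact arithmetic.

### 1.1. Domain decomposition and multigrid methods for total variation

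Uniform or nearly uniform linear convergence is classical for elliptic equations [31]. It extends to smooth strongly convex problems [26] and to obstacle problems [1].

Fornasier and Schönlieb [13] initiated the corresponding programme for total variation; see also [12]. Their primal iteration may stop at a point that is not a minimizer [20]. Decompositions of the dual problem do converge [16], with energy rates $O(1/k)$ [7] and, after acceleration, $O(1/k^2)$ [21]. Park [24] proved linear decay down to a threshold determined by the overlap, and his Table 1 records the remaining gap between total variation and the obstacle problem. Two-level and multigrid schemes are proposed in [8, 14, 32]. Jacobs, Léger, Li and Osher [18] obtained grid-independent algebraic rates by means of fast Poisson solvers. For regularized functionals there are uniform preconditioners for the Newton systems [27] and locally superlinear Newton methods [2].

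None of these works gives (1.2) with a mesh-independent $q$ for the nonsmooth problem. We show that, for (1.1), neither a better analysis nor a better coarse space can supply it. To our knowledge, earlier negative results such as [20] concern particular algorithms only.

### 1.2. Total variation and linear programming

The cause of the obstruction is that (1.1) contains linear programming (Theorem 4.1). This distinguishes it from the anisotropic model, whose dual is a convex network flow problem and can be solved to high accuracy in almost linear time [9]. Low-accuracy algorithms for the isotropic model are analysed in [10].

The closest hardness result is due to Kyng and Zhang [19]. They show that a class of matrices arising in interior point methods for isotropic total variation on general weighted graphs is as hard to invert as general matrices. Theorem 4.1 concerns the minimization problem itself, on the square grid and with constant weight, so that only the datum is free.

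The communication model for convex optimization goes back to Tsitsiklis and Luo [28]. Their lower bound is essentially linear in the dimension, and the quadratic bounds for linear systems in [29] concern exact solutions. We need a superlinear bound at polynomial accuracy. We derive one from an information inequality of Hadar, Liu, Polyanskiy and Shayevitz [15].

### 1.3. Content of the paper

Section 2 fixes the notation and the class of methods. In section 3 we find a discrete transport equation inside (1.1) and use it to build linear circuits. Section 4 proves the universality theorem. Section 5 provides linear systems whose solutions react to very weak correlations. These ingredients are combined in section 6.

## 2. Preliminary Assumptions

The symbols $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$ denote the unweighted norms of vectors and the induced operator norms. A matrix is *stochastic* if it is nonnegative and its columns sum to one. Positive constants $c,C$ may change from line to line.

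### 2.1. The discrete functional and the data

The pixel $(i,j)$ lies in column $i$ and row $j$. We put $\nabla u=(D_1u,D_2u)$, where
$$
(D_1u)_{ij}=u_{i+1,j}-u_{ij},\qquad (D_2u)_{ij}=u_{i,j+1}-u_{ij},
$$
and a difference that leaves $\Omega$ is zero. The adjoint is
$$
(\nabla^*p)_{ij}=p^1_{i-1,j}-p^1_{ij}+p^2_{i,j-1}-p^2_{ij},
$$
with $p^1_{0j},p^1_{mj},p^2_{i0},p^2_{im}$ read as zero.

Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=\chi(1)=0$ and $\chi=1$ on $[\frac13,\frac23]$. Define
$$
p^0_{ij}:=(0,\chi(jh)),\qquad g_0:=\alpha h^{-1}\nabla^*p^0,\qquad
\mathcal G_\beta:=\{g:\|g-g_0\|_\infty\le\alpha h^\beta\}.
$$
The image $g_0$ consists of the cell averages of $-\alpha\chi'(x_2)$.

### 2.2. Decomposition methods as protocols

Let $\Omega_1=\{i\le 2m/3\}$ and $\Omega_2=\{i>m/3\}$. We call $i_0=\lfloor m/2\rfloor$ the *central column*.

**Definition 2.1.** In a *protocol*, processor 1 knows $g|_{\Omega_1}$ and processor 2 knows $g|_{\Omega_2}$. Both have unlimited computing power and share a source of randomness. They exchange bits in any number of rounds. At the end, processor 1 outputs an image on the columns $i\le i_0$, and processor 2 on the others. The *cost* is the worst-case number of bits exchanged.

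**Examples 2.2.** Each of the following operations requires an exchange of $O(h^{-1})$ numbers.

1. A step of a primal or dual Schwarz method in which traces, or strips of bounded pixel width, are passed between the processors. The local problems may be solved exactly.

2. A linear or nonlinear V-cycle with local smoothers and transfers, since the interfaces of all levels together contain $m+m/2+\dots$ points. A coarse problem described by $O(m)$ numbers may be solved exactly.

3. An inner product or an evaluation of the energy, as used in line searches and Krylov methods.

4. An exact global solution of $(I+\lambda\nabla^*\nabla)u=f$ with $\lambda>0$. Each processor solves with its own half of $f$, extended by zero, and sends the trace of the result. By the maximum principle this trace determines the result stably on the other half.

The last example shows that denoising with the regularizer $\|\nabla u\|^2$ costs only $O(h^{-1}|\log h|)$ bits at any polynomial accuracy.

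## 3. Discrete Transport and Linear Circuits

### 3.1. A transport equation inside the minimization problem

For a field $p$ with $|p_{ij}|\le1$ we define
$$
\Phi_p(v):=\sum_{(i,j)\in\Omega}\big(|(\nabla v)_{ij}|-p_{ij}\cdot(\nabla v)_{ij}\big).
$$
Every summand is nonnegative.

**Lemma 3.1.** *Let $g=\alpha h^{-1}(\nabla^*p+\mu f)$ with $\mu>0$, and write $u^*=\alpha h^{-1}\mu v^*$. Then every $v$ with $\Phi_p(v)=0$ satisfies*
$$
\|v^*-f\|^2+\frac2\mu\Phi_p(v^*)\le\|v-f\|^2 .
$$

*Proof.* Expanding the square gives
$$
\mathcal J(\alpha h^{-1}\mu v)=(\alpha h^{-1}\mu)^2\Big(\|v-f\|^2+\frac2\mu\Phi_p(v)\Big)+\text{const},
$$
and $v^*$ minimizes this expression. ∎

Suppose that $p_{ij}=(\theta_{ij},1)/\sqrt{1+\theta_{ij}^2}$, and put $y=D_2v$. The summand at $(i,j)$ vanishes exactly when $y_{ij}\ge0$ and
$$
v_{i+1,j}=v_{ij}+\theta_{ij}y_{ij}. \tag{3.1}
$$
Taking differences in $j$, we find
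$$
y_{i+1,j}=(1-\theta_{ij})y_{ij}+\theta_{i,j+1}y_{i,j+1}. \tag{3.2}
$$
We regard row $j$ as a *wire* that carries the value $y_{ij}$ at time $i$. Assume that in column $i$ the coefficient $\theta$ is never nonzero on two adjacent rows. If $\theta_{ij}\ne0$, then (3.2) acts on the pair $(y_{ij},y_{i,j-1})$ by the *gate* $B(1-\theta_{ij})$, where
$$
B(\lambda)(y',y''):=(\lambda y',\;y''+(1-\lambda)y'),\qquad \lambda\ge0.
$$
We have $B(\lambda)B(\lambda')=B(\lambda\lambda')$. The gate is stochastic for $\lambda\le1$, and $\|B(\lambda)\|_1=2\lambda-1$ for $\lambda\ge1$.

A *layer* $C$ is a matrix made of gates on disjoint pairs of adjacent wires. We obtain $C^s$ by replacing each $\lambda$ by $\lambda^s$. For $0\le s\le1$, the gate $B(\lambda^s)$ is a convex combination of $I$ and $B(\lambda)$. Therefore
$$
y\ge0\ \text{ and }\ Cy\ge0\quad\Longrightarrow\quad C^sy\ge0\quad(0\le s\le1). \tag{3.3}
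$$

### 3.2. Circuits that test linear inequalities

Gates with $\lambda>1$ reverse the numerical diffusion of the scheme (3.1). This allows a value to cross a wire without disturbing it. We arrange such crossings as in a systolic matrix–vector product.

Consider wires $0,1,\dots,10n$, numbered in the direction of decreasing $j$. The wires $1,3,\dots,2n-1$ are the *inputs*. For $\xi\in\mathbb R^n$, let $E\xi$ be the vector that equals $\xi$ on the inputs and zero elsewhere.

**Proposition 3.2.** *Let $M\in[-1,1]^{n\times n}$ and $0<\varepsilon\le\frac14$. There are $K=20n+4$ layers $C_1,\dots,C_K$, with gate parameters in $[\varepsilon,1/\varepsilon]$, and test wires $e_1,\dots,e_n$ with the following properties.*

*(i) $C_k\cdots C_1$ is stochastic for $k<K$, and $\|C_K\|_1\le3$. For $\xi\ge0$, the vector $C_K\cdots C_1E\xi$ is nonnegative off the test wires.*

*(ii) For all $\xi\in\mathbb R^n$ and $1\le i\le n$,*
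$$
\Big|(C_K\cdots C_1E\xi)_{e_i}-\frac{(M\xi)_i}{2n}\Big|\le26n\varepsilon\|\xi\|_1 .
$$

*(iii) $\|C_K\cdots C_{k+1}C_k^s\|_1\le18/\varepsilon$ for $1\le k\le K$ and $0\le s\le1$.*

*Proof.* *Step 1: a crossing.* Let $0\le a\le\frac12$. On three consecutive wires with values $(x,y,z)$ we apply four gates. They are $B(\varepsilon)$ on the first pair, $B(\varepsilon)$ on the second pair, $B(2-\varepsilon)$ on the first pair, and $B((1-a)/\varepsilon)$ on the second pair. The successive states are
$$
\begin{aligned}
&\big(\varepsilon x,\ \ y+(1-\varepsilon)x,\ \ z\big),\\
&\big(\varepsilon x,\ \ \varepsilon y+\varepsilon(1-\varepsilon)x,\ \ z+(1-\varepsilon)y+(1-\varepsilon)^2x\big),\\
&\big(\varepsilon(2-\varepsilon)x,\ \ \varepsilon y,\ \ z+(1-\varepsilon)y+(1-\varepsilon)^2x\big),\\
&\big(\varepsilon(2-\varepsilon)x,\ \ (1-a)y,\ \ z+ay+(1-\varepsilon)^2x\big).
\end{aligned}
$$
All four maps are stochastic. The last one, $T(a)$, differs by at most $4\varepsilon$ in $\|\cdot\|_1$ from the stochastic map
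$$
T^0(a)(x,y,z):=(0,\,(1-a)y,\,z+ay+x).
$$

*Step 2: the circuit.* Let $W$ be the nonnegative $2n\times n$ matrix whose rows $2i-1$ and $2i$ are the positive and the negative part of row $i$ of $M/(2n)$. Its column sums are at most $\frac12$. Hence
$$
a_{kr}:=\frac{W_{kr}}{1-\sum_{k'<k}W_{k'r}}\in[0,\tfrac12],\qquad 1\le k\le 2n,\quad 1\le r\le n.
$$
Put $a_{kr}=0$ for all other indices.

We perform stages $\sigma=1,\dots,5n$, of four layers each. In stage $\sigma$ we apply $T(a_{kr})$, with $k=1+(\sigma-r)/2$, to the wires $(2r-2,2r-1,2r)$, for every $1\le r\le5n$ of the same parity as $\sigma$. These triples are disjoint.

Let $e_i=10n-8(i-1)$. In three further layers we apply $B(\varepsilon)$ to the pairs $(e_i-4,e_i-3)$, $(e_i-3,e_i-2)$, $(e_i-2,e_i-1)$, in this order. The last layer applies $B(2)$ to the pairs $(e_i-1,e_i)$.

Property (i) follows from Step 1. For (iii), the remainder of an unfinished stage has norm at most $3\cdot2/\varepsilon$. Complete stages and the three further layers have norm one, and the last layer has norm three.

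*Step 3: the output.* Replace every $T(a)$ by $T^0(a)$, and $B(\varepsilon)$ by $B(0)$ in the three further layers. Start from $E\xi$. Then $2n$ packets travel along the even wires. Packet $k$ moves from wire $2r-2$ to the empty wire $2r$ in stage $r+2(k-1)$. If $r\le n$, it collects $W_{kr}\xi_r$ in this move, by the choice of $a_{kr}$.

After stage $5n$, packet $k$ has the value $(W\xi)_k$ and lies on wire $10n-4(k-1)\ge2n+4$. The wires between the packets are empty. The next three layers move packet $2i$ to wire $e_i-1$. The last layer subtracts it from packet $2i-1$, which leaves $(M\xi)_i/(2n)$ on wire $e_i$.

Before the last layer, both circuits are products of stochastic matrices. By telescoping, they differ by at most $5n\cdot4\varepsilon+3\cdot2\varepsilon\le26n\varepsilon$ in $\|\cdot\|_1$. The output on $e_i$ is the difference of two coordinates, so (ii) follows. ∎

## 4. Linear Inequalities by Total Variation Minimization

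A *normalized system of size $n$* is a system $Ax\le b$ of $n$ inequalities in $n-1$ unknowns such that $|b_i|+\sum_r|A_{ir}|\le\frac12$ for all $i$. A vector $x$ solves it *up to $\gamma$* if $(Ax)_i\le b_i+\gamma$ for all $i$.

**Theorem 4.1 (Universality).** *There are absolute constants $m_0$ and $C_0$ such that the following holds. Let $m\ge m_0$, $0<\gamma\le1$, and*
$$
\Lambda:=\log(m^6/\gamma),\qquad 2\le n\le\frac{m}{1600\Lambda},\qquad L:=\Big\lfloor\frac m{40n}\Big\rfloor .
$$
*For each $l=1,\dots,L$ let a "left" and a "right" normalized system of size $n$ be given. Then one can construct a datum $g$ with these properties.*

*(i) $\|g-g_0\|_\infty\le C_0\,\alpha h\,n^2\Lambda^2$.*

*(ii) $g|_{\Omega_1}$ depends only on the left systems, and $g|_{\Omega_2}$ only on the right systems.*

*(iii) Suppose that, for every $l$, the two systems have a common solution in $[-1,1]^{n-1}$. If $\|u-u^*\|\le\alpha\gamma^5h^{27}$, then the central column of $u$ yields, for every $l$, a vector that solves both systems up to $\gamma$. This vector is given by formula (4.2) below.*

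*The construction and the decoding take $O(N)$ arithmetic operations and evaluations of elementary functions.*

*Proof.* We use the parameters
$$
\varepsilon=\gamma h^6=\exp(-\Lambda),\qquad \mu=\gamma^4h^{25},\qquad \omega=\sqrt{m\mu}=\varepsilon^2,\qquad \tau=\Big\lfloor\frac m{100n}\Big\rfloor\ge\frac m{200n}\ge8\Lambda .
$$

*Step 1: homogeneous form.* With a normalized system we associate the matrix $M\in[-1,1]^{n\times n}$ defined by
$$
(M\xi)_i=h^2\big(b_i+\tfrac\gamma2\big)\xi_n-\sum_{r<n}A_{ir}(\xi_r-\xi_n).
$$
If $\xi_n\neq0$, then
$$
(M\xi)_i=h^2\xi_n\big(b_i+\tfrac\gamma2-(Ax)_i\big), \tag{4.1}
$$
where
$$
x_r=h^{-2}(\xi_r/\xi_n-1),\qquad r<n. \tag{4.2}
$$
Proposition 3.2 gives a circuit for each of these $2L$ matrices.

*Step 2: the layout.* Choose $L$ disjoint *blocks* of $10n+1$ consecutive rows $j$, all with $m/3\le j\le 2m/3-1$. They fit because $L(10n+1)\le 11m/40$.

Let $w_k=\frac2\tau\sin^2(\pi k/\tau)$ for $0\le k\le\tau$. Then
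$$
\sum_{k=1}^\tau w_k=1,\qquad w_0=w_\tau=0,\qquad 0\le w_k\le\frac2\tau,\qquad |w_{k+1}-w_k|\le\frac{2\pi}{\tau^2}.
$$
We spread a layer $C$ over $\tau$ columns as the product $C^{w_\tau}\cdots C^{w_1}$. A circuit then occupies $K\tau\le0.24m$ columns.

In block $l$, the right circuit is placed within $0.7m<i<m$ and runs to the right. In the $k$th column of a layer, a gate $B(\lambda)$ on the rows $(j,j-1)$ is realized by $1-\theta_{ij}=\lambda^{w_k}$. The left circuit is placed within $1<i<0.3m$ and runs to the left. Since (3.2) is then solved backwards, we take $1-\theta_{ij}=\lambda^{-w_k}$. All other $\theta_{ij}$ are zero.

Because $|\log\lambda|\le\Lambda\le\tau/8$, we have
$$
|\theta_{ij}|\le\frac{3\Lambda}\tau\le\frac12,\qquad|\theta_{i+1,j}-\theta_{ij}|\le\frac{9\Lambda}{\tau^2}. \tag{4.3}
$$

Given $\xi^1,\dots,\xi^L\in\mathbb R^n$, we define an image $V(\xi^1,\dots,\xi^L)$. On the central column it vanishes at $j=1$, and $D_2V$ equals $E\xi^l$ on block $l$ and zero outside the blocks. We extend it in both directions by (3.1).

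This image vanishes on the whole first row, and $D_2V=0$ outside the blocks. Inside each block, $D_2V$ runs through the two circuits. By Proposition 3.2(i) and (3.3), every initial part of a circuit has norm at most three. Hence
$$
\|V(\xi^1,\dots,\xi^L)\|_\infty\le3\sum_l\|\xi^l\|_1 . \tag{4.4}
$$

*Step 3: the datum.* Call a pixel *closed* if it lies in the central column, on a wire of some block that is not an input. Put $p_{ij}=(0,1-h^2)$ at closed pixels, and
$$
p_{ij}=\chi(jh)\,\frac{(\theta_{ij},1)}{\sqrt{1+\theta_{ij}^2}}
$$
at all other pixels. With $\mathbf 1=(1,\dots,1)$, define
$$
f:=V(\mathbf 1,\dots,\mathbf 1),\qquad g:=\alpha h^{-1}(\nabla^*p+\mu f).
$$
Property (ii) and the operation count follow from the construction.

The function $\theta/\sqrt{1+\theta^2}$ is 1-Lipschitz, and $0\le1-1/\sqrt{1+\theta^2}\le\theta^2/2$. Thus (4.3) gives
$$
\|\nabla^*(p-p^0)\|_\infty\le14\Lambda^2/\tau^2+h^2.
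$$
By (4.4), $\|f\|_\infty\le3m/40$, so $\mu\|f\|_\infty\le h^2$. Since $\tau\ge m/(200n)$, property (i) follows.

*Step 4: a competitor.* Let $x^l\in[-1,1]^{n-1}$ solve both systems of block $l$. Set
$$
\xi^l=(\mathbf 1+h^2x^l,\,1),\qquad v=V(\xi^1,\dots,\xi^L).
$$
By (4.1) and Proposition 3.2(ii), the final value on each test wire is at least
$$
\frac{h^2\gamma}{4n}-52n^2\varepsilon\ge0 .
$$
Proposition 3.2(i) and (3.3) now show that $D_2v\ge0$ everywhere. Moreover, $v$ satisfies (3.1), and $\nabla v=0$ at closed pixels and outside the blocks. Therefore $\Phi_p(v)=0$.

By (4.4), $\|v-f\|\le m\cdot3h^2Ln\le\frac18$. Lemma 3.1 yields
$$
\|v^*-f\|\le\tfrac18,\qquad\Phi_p(v^*)\le\frac\mu{128}. \tag{4.5}
$$

*Step 5: the minimizer runs the circuits.* By (4.5) and the bound on $f$, we have $|\nabla v^*|\le m$ at every pixel. At a pixel where $|p|=1$,
$$
\big|\nabla v^*-|\nabla v^*|\,p\big|^2=2|\nabla v^*|\,\big(|\nabla v^*|-p\cdot\nabla v^*\big)\le(\omega/8)^2 .
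$$
At a closed pixel, $h^2|\nabla v^*|\le\mu/128$, and so $|\nabla v^*|\le\omega/8$. Consequently, on all rows $m/3\le j\le2m/3$,
$$
|D_1v^*-\theta D_2v^*|\le\omega/4,\qquad D_2v^*\ge-\omega. \tag{4.6}
$$

Fix a block. Let $\xi$ be the vector of values of $D_2v^*$ on its inputs in the central column. By (4.5), $\xi\in[\frac34,\frac54]^n$. On the whole block, in this column, $D_2v^*$ differs from $E\xi$ by at most $17n\omega$ in $\|\cdot\|_1$.

By (4.6), each step of (3.2) holds with an error of norm at most $(10n+1)\omega/2$. A backward step multiplies this error by at most three, so in both directions the error is at most $17n\omega$.

Between the central column and either boundary there are at most $m$ such errors, including the initial one. By Proposition 3.2(iii), each is amplified by at most $18/\varepsilon$. The final values on the test wires are at least $-\omega$, by (4.6). For both matrices $M$ of the block, Proposition 3.2(ii) therefore gives
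$$
(M\xi)_i\ge-2n\big(\omega+52n^2\varepsilon+306\,nm\,\omega/\varepsilon\big)\ge-\gamma h^3 .
$$
Here we used $\omega=\varepsilon^2$ and $n\le m/1600$. By (4.1), the vector (4.2) solves both systems up to $\gamma/2+2\gamma h$.

Finally, let $\|u-u^*\|\le\alpha\gamma^5h^{27}$. Then $u/(\alpha h^{-1}\mu)$ is within $\gamma h^3$ of $v^*$. Formula (4.2) is invariant under scaling of $\xi$. If we evaluate it with the values of $D_2u$, then $x$ changes by $O(\gamma h)$ in the maximum norm. For $m\ge m_0$ this proves (iii). ∎

**Corollary 4.2.** *Let $P\ge1$. Suppose that, for all $g\in\mathcal G_{-1}$, the minimizer of (1.1) can be computed up to $\alpha\epsilon$ in $N^P\log^{O(1)}(N/\epsilon)$ operations. Then every normalized system of size $n$ that has a solution in $[-1,1]^{n-1}$ can be solved up to $\gamma$ in $n^{2P}\log^{O(1)}(n/\gamma)$ operations.*

*Proof.* Apply Theorem 4.1 with $m=\lceil Cn\log(n/\gamma)\rceil$ and $C$ large, placing the given system on both sides of every block. ∎

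For $P=1$ this is nearly linear in the number of coefficients. By comparison, the known high-accuracy algorithms for dense linear programs take at least the time of a matrix multiplication; see [11].

## 5. Linear Systems That Detect Weak Correlations

We use the following result on the cost of detecting a correlation.

**Theorem 5.1** ([15, section 7 and Remark 3]). *Two processors hold the first and the second components of finitely many independent pairs of standard Gaussian variables with correlation $r$. Let $\mathsf P_r$ be the law of the transcript of an interactive protocol with $k$ bits, where shared randomness is allowed. Then the relative entropy, in bits, satisfies $D(\mathsf P_r\,\|\,\mathsf P_0)\le r^2k$.*

By Pinsker's inequality, distinguishing correlation $r$ from correlation $0$ with both error probabilities at most $\frac13$ requires at least $c/r^2$ bits.

We now show that one linear system of dimension $d$ detects a correlation of order $d^{-3/4}$, up to a logarithm. We work at a point where a gap in the spectrum of a random matrix closes, a singularity studied by Brézin and Hikami [4]. The proof uses the method of random characteristics, see [30], and Hutchinson's trace estimator [17].

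Let $d$ be a multiple of $9$. Let $H_0$ be the diagonal matrix with $d/9$ entries $\frac12$ and $8d/9$ entries $-1$. Let $\mathcal W(t)$ be a complex Hermitian $d\times d$ Brownian motion with $\mathbb E|\mathcal W_{ik}(t)|^2=t/d$. Put
$$
\delta=d^{-1/4}(\log d)^{1/3},\qquad \rho=88\delta^3,\qquad z=\tfrac12+(22+4\mathrm i)\delta^3,\qquad\eta=\operatorname{Im}z=4\delta^3 .
$$
For a Hermitian matrix $Z$ define
$$
\varphi(Z):=d^{-1}\,\mathbf 1^{\mathsf T}(H_0+Z-z)^{-1}\mathbf 1 .
$$

**Lemma 5.2.** *Let $T=\frac34(1+r)$. As $d\to\infty$, the variable $\delta^{-1}\big(\operatorname{Re}\varphi(\mathcal W(T))+\frac23\big)$ converges in probability to $\frac43$ if $r=0$, and to $-\frac43$ if $r=\rho$.*

*Proof.* Let $G(t,\zeta)=(H_0+\mathcal W(t)-\zeta)^{-1}$ and $s(t,\zeta)=d^{-1}\operatorname{tr}G(t,\zeta)$. We use the identity
$$
d^{-1}\operatorname{tr}GG^*=\operatorname{Im}s/\operatorname{Im}\zeta. \tag{5.1}
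$$

*Step 1: the deterministic characteristic.* Near $w=0$,
$$
s(0,w)=\frac{1/9}{1/2-w}-\frac{8/9}{1+w}=-\frac23+\frac43w+\frac83w^3+O(w^4).
$$
Take $w=(1+2\mathrm i)\delta$ if $r=0$, and $w=(-1+2\mathrm i)\delta$ if $r=\rho$. Let $\zeta_0(t)=w-t\,s(0,w)$. Since $(\pm1+2\mathrm i)^3=\mp11-2\mathrm i$, in both cases
$$
\zeta_0(T)=\tfrac12+\tfrac r2-2w^3+O(\delta^4)=z+O(\delta^4).
$$
The function $y_0=\operatorname{Im}\zeta_0$ decreases linearly from $2\delta$ to $(1+o(1))\eta$, with slope $-(\frac83+o(1))\delta$.

*Step 2: the random characteristic.* Solve $\zeta'=-s(t,\zeta)$ with $\zeta(0)=w$. Stop at the first time $T_*$ at which $|\zeta-\zeta_0|=\eta/4$, or at $T_*=T$ if there is no such time. Up to $T_*$ we have $y:=\operatorname{Im}\zeta\ge y_0/2$.

For fixed $\zeta$, Itô's formula reads
$$
\mathrm ds=s\,\partial_\zeta s\,\mathrm dt-d^{-1}\operatorname{tr}(G^2\,\mathrm d\mathcal W).
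$$
The drift cancels along the characteristic. Hence $S(t):=s(t\wedge T_*,\zeta(t\wedge T_*))$ is a bounded martingale. By (5.1), its quadratic variation grows at the rate
$$
d^{-3}\operatorname{tr}(G^2G^{*2})\le\frac{\operatorname{Im}S}{d^2y^3}=\frac{\mathrm d}{\mathrm dt}\,\frac1{2d^2y^2}.
$$
It follows that
$$
\mathbb E|S(t)-S(0)|^2\le\frac2{d^2y_0(t)^2}. \tag{5.2}
$$
Since $d\delta^4=(\log d)^{4/3}$, we obtain
$$
\mathbb E|\zeta(T_*)-\zeta_0(T_*)|\le\int_0^T\mathbb E|S(t)-S(0)|\,\mathrm dt\le\frac{C\log d}{d\delta}=o(\eta).
$$
Thus $T_*=T$ with probability tending to one, and $\zeta(T)-z=o(\eta)$ in probability. By (5.2), also $S(T)-S(0)=o(\delta)$ in probability.

If $|\zeta(T)-z|\le\eta$, then $|\lambda-\zeta(T)|\le2|\lambda-z|$ for all real $\lambda$. The resolvent identity and (5.1) then give
$$
|s(T,z)-S(T)|\le2|z-\zeta(T)|\,\frac{\operatorname{Im}S(T)}{y(T)} .
$$
The right-hand side is $o(\delta)$ in probability. Therefore $s(T,z)=-\frac23+\frac43w+o(\delta)$ in probability.

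*Step 3: from the trace to $\varphi$.* The law of $H_0+\mathcal W(T)$ is invariant under conjugation by diagonal sign matrices. So $\varphi(\mathcal W(T))$ has the law of $d^{-1}\sigma^{\mathsf T}G(T,z)\sigma$, where $\sigma$ is an independent vector of random signs. Given $G$, this variable has mean $s(T,z)$ and variance at most
$$
2d^{-2}\operatorname{tr}GG^*=\frac{2\operatorname{Im}s(T,z)}{d\eta}.
$$
In probability, this is $O(d^{-1}\delta^{-2})=o(\delta^2)$. The lemma follows. ∎

## 6. Lower Bounds for Subspace Correction Methods

**Theorem 6.1 (Communication across an interface).** *Let $\alpha>0$ and $-1\le\beta<1$. There are $c,h_0>0$, depending only on $\beta$, such that the following holds for $h\le h_0$. Suppose that, for every $g\in\mathcal G_\beta$, a protocol outputs an image $u$ with $\|u-u^*\|\le\alpha h^{47}$ with probability at least $\frac34$. Then its cost is at least*
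$$
c\,h^{-1-(1-\beta)/4}\,|\log h|^{-3}.
$$

*Proof.* In Theorem 4.1 we take
$$
\gamma=h^4,\qquad\Lambda=10\log m,\qquad n=\lfloor c_1h^{-(1-\beta)/2}/\Lambda\rfloor,
$$
where $c_1\le1/1600$ and $C_0c_1^2\le1$. Then all the data constructed there belong to $\mathcal G_\beta$, and the required accuracy is $\alpha h^{47}$. Let $d$ be the largest multiple of $9$ with $4d<n$. As $h\to0$, $L$ tends to infinity and $d$ grows at least like a power of $m$.

*Step 1: the protocol evaluates $\varphi$.* Suppose that processor 1 holds Hermitian $d\times d$ matrices $X_1,\dots,X_L$ and processor 2 holds $Y_1,\dots,Y_L$, all of norm at most $2$. Let $\nu=\eta/(2\sqrt d)$. In block $l$ we use unknowns $x,x'\in\mathbb C^d$ and the equations
$$
\text{left: }\ (H_0+X_l-z)x-x'=\nu\mathbf 1,\qquad\qquad\text{right: }\ Y_lx+x'=0 .
$$
Since $\|(H_0+X_l+Y_l-z)^{-1}\|\le1/\eta$, they have a common solution with $\|x\|\le\frac12$ and $\|x'\|\le1$.

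Each side consists of $4d$ real inequalities in $4d$ real unknowns. After division by $16\sqrt d$ and padding with zeros, it is a normalized system of size $n$. By Theorem 4.1(ii), each processor constructs its part of $g$ without communication. They then run the protocol.

With probability at least $\frac34$, processor 1 obtains for every $l$ a solution up to $\gamma$. Adding the two equations, its component $x$ satisfies
$$
\|(H_0+X_l+Y_l-z)x-\nu\mathbf 1\|\le46d\gamma .
$$
Hence
$$
\Big|\frac{\mathbf 1^{\mathsf T}x}{\nu d}-\varphi(X_l+Y_l)\Big|\le\frac{92\,d\gamma}{\eta^2}\le h\delta
$$
for small $h$, because $\eta\ge d^{-3/4}$, $\delta\ge d^{-1/4}$ and $d\le m$.

Let $F(Z)$ be the number $\delta^{-1}(\operatorname{Re}\varphi(Z)+\frac23)$ truncated to $[-1,1]$. We have shown that processor 1 learns all the values $F(X_l+Y_l)$ up to an error $h$.

*Step 2: two nearby correlations.* Put $\Psi(r)=\mathbb E\,F(\mathcal W(\frac34(1+r)))$. By Lemma 5.2, $\Psi(0)-\Psi(\rho)\ge1$ for small $h$. Let $J=\lfloor\sqrt L/16\rfloor\ge1$. Dividing $[0,\rho]$ into $J$ equal intervals, we find $r\in[0,\rho]$ with
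$$
\Psi(r)-\Psi(r+\rho/J)\ge1/J. \tag{6.1}
$$

Suppose that the processors hold Gaussian samples whose correlation is either $0$ or
$$
r':=\frac{\rho}{J(1-r)}\le\frac{2\rho}J.
$$
They multiply each pair of samples by $\sqrt{1-r}$ and add to both components $\sqrt r$ times a fresh shared standard Gaussian. The correlation becomes $\tilde r=r$ or $\tilde r=r+\rho/J$, respectively.

From $Ld^2$ such samples, and by the same linear map, the processors form matrices $X_l$ and $Y_l$, each distributed as $\mathcal W(\frac38)$. The sums $X_l+Y_l$ are independent copies of $\mathcal W(\frac34(1+\tilde r))$.

Since $2\sqrt{3/8}<2$, the standard tail bound for the norm of a Gaussian Hermitian matrix [22] shows that all $2L$ matrices have norm at most $2$, except with probability $CL\exp(-cd)=o(1)$. A processor replaces any exceptional matrix by zero.

*Step 3: the test.* Processor 1 averages its $L$ approximations of $F(X_l+Y_l)$. It compares the result with the midpoint of the two values in (6.1), and announces its decision with one more bit.

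The exact average has variance at most $1/L$. By Chebyshev's inequality, it deviates from its mean by $1/(4J)$ or more with probability at most $16J^2/L\le\frac1{16}$. Also $h\le1/(4J)$. Under either hypothesis the test therefore fails with probability at most $\frac14+\frac1{16}+o(1)\le\frac13$.

By Theorem 5.1, the cost $k$ of the protocol satisfies
$$
k+1\ge\frac{cJ^2}{\rho^2}\ge\frac{cL\,d^{3/2}}{(\log d)^2}\ge\frac{c\,m\sqrt n}{(\log m)^2}.
$$
Inserting the value of $n$ completes the proof. ∎

We now pass from bits to iterations. The second term in (6.2) below leaves room for rounding errors.

**Corollary 6.2 (No uniform linear convergence).** *Fix $\alpha>0$, $-1\le\beta<1$ and $a\ge1$. Suppose that an iterative method satisfies*
$$
\|u^{(k)}-u^*\|\le\alpha h^{-a}q^k+\alpha h^{48}\qquad\text{for all }g\in\mathcal G_\beta\text{ and }k\ge1, \tag{6.2}
$$
*where $0\le q=q(h)<1$. Then the following statements hold for small $h$.*

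*(i) Finite precision. If $u^{(k)}$ is computed by a protocol of cost at most $k\,h^{-1}|\log h|^a$, then*
$$
1-q\le C\,h^{(1-\beta)/4}|\log h|^{a+4}.
$$

*(ii) Exact arithmetic. Suppose that each processor keeps a real state vector, initialized from its own data, which contains its half of the iterate. Let an iteration consist of at most $|\log h|^a$ substeps. In a substep, each processor receives at most $h^{-1}|\log h|^a$ entries of the other state, each of modulus at most $h^{-a}$. It then updates its state by a map that may depend arbitrarily on its own data, and that is $h^{-a}$-Lipschitz in the state and the received entries for the maximum norm. Then*
$$
1-q\le C\,h^{(1-\beta)/8}|\log h|^{2a+3}.
$$

*Proof.* For $k=\lceil(a+48)|\log h|/(1-q)\rceil$, the error in (6.2) is at most $2\alpha h^{48}$. Statement (i) follows from Theorem 6.1.

For (ii), simulate the $R\le k|\log h|^a$ substeps, rounding every transmitted number to the precision $\epsilon=\alpha h^{48}(2h^{-a})^{-R}$. The deviations $\Delta_s$ from the exact states satisfy $\Delta_0=0$ and $\Delta_{s+1}\le h^{-a}(\Delta_s+\epsilon)$. Hence $\Delta_R\le Rh^{-aR}\epsilon\le\alpha h^{48}$. Replacing $\epsilon$ by $h\epsilon$, we obtain the same bound for the Euclidean norm of the error in the image.

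Each rounded number takes $O(R|\log h|)$ bits. The simulation is therefore a protocol with accuracy $3\alpha h^{48}\le\alpha h^{47}$ and cost $O(k^2h^{-1}|\log h|^{3a+1})$. Theorem 6.1 gives the claim. ∎

**Remark 6.3.**

1. Linear decay of the energy is excluded as well, because $\mathcal J(u)-\mathcal J(u^*)\ge\|u-u^*\|^2$. The same holds for the dual energy $\|g-\alpha h^{-1}\nabla^*p\|^2$ with $|p_{ij}|\le1$. Its excess over the minimum bounds $\|u-u^*\|^2$ for $u=g-\alpha h^{-1}\nabla^*p$.

2. The exponent $47$ has not been optimized. It affects only the constants in Corollary 6.2.

3. The map $g\mapsto u^*$ is nonexpansive. Sending the rounded datum is therefore a protocol of cost $O(h^{-2}|\log h|)$. We do not determine the sharp exponent between $(5-\beta)/4$ and $2$.

## 7. Conclusion

The standard discrete model of isotropic total variation denoising can solve arbitrary systems of linear inequalities, and the required data are small perturbations of one smooth image. As a consequence, the information that must cross an interface exceeds the size of the interface by a power of $1/h$. The mesh-independent linear convergence known for elliptic problems is therefore impossible for this model, for any combination of local solvers, coarse spaces and acceleration with interface-sized communication.

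The results are worst-case statements, at accuracies well below the discretization error. They leave room for uniform algebraic rates, for fast convergence on particular images, and for methods that stop at the discretization error. The construction uses both the Euclidean norm of the gradient and the forward difference stencil. It makes no assertion about the anisotropic model or about other discretizations.
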